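\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\MB}{M_{\rm BPS}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip\noindent}

\title{An Exact Bogomol'nyi Bound\\ In Unstable $D9$-Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hashimoto and Hirano found tachyon profiles on unstable $D9$-branes whose energies take the BPS values. They used the boundary string field theory action for constant $\partial T$ and $F$ beyond its range of validity, together with an ansatz for the nonabelian ordering. In this paper we work with the complete disk partition function. For any number of $D9$-branes and general static tachyon and magnetic fields, we write it as an RR-charge plus a squared norm. The energy is thus bounded below by the BPS mass, off shell and with all derivative and commutator terms included. The derivation rests on reflection positivity of the worldsheet spin fields and is carried out at finite cutoff. The bound is sharp. It gives the exact ground state energy of every charge sector that contains mutually supersymmetric flat branes, including the $D6$-$D8$ and $D4$-$D8$ sectors on a torus. We also extend the bound to fundamental string charges.
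\end{abstract}

\section{Introduction}

The $D$-branes of type IIA string theory arise as solitons of the tachyon on unstable $D9$-branes \cite{Sen,Horava}. Boundary string field theory (BSFT) \cite{BSFT} makes this picture quantitative. Its classical action is the disk partition function \cite{KMM,KL,TTU}, which can be evaluated for a linear tachyon and a constant abelian field strength \cite{KMM,Andreev}, and it gives the exact tensions of flat branes.

Hashimoto and Hirano \cite{HH} applied the resulting action to bound states, junctions and branes ending on branes, and obtained the BPS energy in each supersymmetric case. As they explained, this rests on two assumptions. The terms with $\partial^2T$ and $\partial F$ were dropped although they are not small, and for several $D9$-branes the ordering of matrices was chosen by hand. One may also ask whether some other profile with the same charges has lower energy. Normally this is answered by the supersymmetry algebra \cite{WO}, but the spacetime supersymmetry of the BSFT action has been constructed only to low orders \cite{TU}.

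Later work clarified the relation to the Dirac-Born-Infeld (DBI) action. That action was recovered on kinks and vortices in first derivative models \cite{HN,SenDBI}, with nonabelian extensions in \cite{CTT}. Asakawa, Sugimoto and Terashima \cite{AST} showed that the partition function around a linear tachyon reduces to that of the lower dimensional brane, to all orders. This relates two functionals, neither of which is known in closed form. Energy bounds are available for the abelian DBI action \cite{GGT,calib}, and have been studied for the symmetrized trace action \cite{Brecher}.

From the worldsheet side the question is whether a boundary partition function has a lower bound. Friedan and Konechny \cite{FK} proved that it decreases along supersymmetric boundary flows, and left the lower bound open. Lower bounds on the boundary entropy have been obtained for conformal boundary conditions \cite{FKS} and recently for quantum impurities \cite{impurity}. What is needed here is a bound that grows with the charges and has exactly the BPS coefficient. To our knowledge such a bound has not been derived for the full off-shell action.

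In this paper we show that
\begin{equation}
E[T,A]\;\ge\;e^{-5\delta/4}\,\MB .
\label{main}
\end{equation}
Here $E$ is the full BSFT energy of a static configuration and $\MB$ is the BPS mass of its RR-charges. The parameter $\delta$ is the short distance cutoff on a boundary of length $2\pi$. No equation of motion, derivative expansion or ordering ansatz is used. Since the prefactor does not depend on the fields, $E\ge\MB$ holds in any continuum limit.

The idea is to cut the boundary in half, and to attach to one half either a left-moving or a right-moving spin field. The two vectors so obtained have norms given by the NS-NS partition function, while their overlap contains the RR partition function. The ingredients are reflection positivity \cite{OS}, spin fields \cite{FMS}, and the exactness of the RR couplings \cite{KL,TTU}. The argument is related in spirit to the unitarity bound on one-particle scattering from a conformal impurity \cite{AL}, and to the use of weighted thermal two-point functions in \cite{FK}.

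Section \ref{action} defines the action and the charges, and section \ref{warmup} treats two solvable cases. The bound is derived in section \ref{square}. In section \ref{beb} we use it to find exact ground state energies, and in section \ref{electric} we add fundamental strings. Section \ref{discussion} contains a summary and the questions that remain.

\section{The action}
\label{action}

We set $2\pi\alpha'=1$, so that $T_{D8}=\sqrt\pi\,T_{D9}$ and $T_{D(p-2)}=2\pi T_{Dp}$ for even $p$. Space is $Y=T^d\times\mathbb R^{9-d}$ with a flat metric. On $N$ unstable $D9$-branes we turn on a Hermitian tachyon $T$ and a connection $D=d-iA$, both independent of time, with $A_0=0$. A constant NS-NS $B$-field may be included by $F\to F+B$.

We assume that the fields are smooth, that $F$, $DT$ and their covariant derivatives are bounded, and that
\begin{equation}
\int_Yd^9x\,\Tr e^{-tT^2}<\infty\qquad\text{for all }t>0 .
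\label{adm}
\end{equation}
We allow $N=\infty$, which is needed to describe a brane localized on a circle by its images.

The worldsheet is a half cylinder with $\tau\sim\tau+2\pi$ and boundary at $\sigma=0$. Let $X^i$ and $\chi^i$ ($i=1,\dots,9$) be the boundary bosons and fermions. The boundary interaction \cite{KMM,KL,TTU} is the Wilson line
\begin{align}
U(\tau_2,\tau_1)&={\rm P}\exp\int_{\tau_1}^{\tau_2}\big(iA_i(X)\,dX^i-V\,d\tau\big),\nonumber\\
V&=\frac1{2\pi}\Big(T^2-\chi^iD_iT+\frac i2\chi^i\chi^jF_{ij}\Big).
\label{wilson}
\end{align}
Later times stand to the left. The auxiliary boundary fermion has been absorbed into $\chi^i$, which therefore commutes with the Chan-Paton matrices. Note that $V$ is Hermitian. The energy is minus the BSFT Lagrangian,
\begin{equation}
E=T_{D9}\,Z,\qquad Z=\int_Yd^9x\,\big\langle\Tr U(2\pi,0)\big\rangle_{\rm NS},
\label{energy}
\end{equation}
where $x$ is the constant mode of $X$ and $\langle1\rangle=1$. As in \cite{HH}, the identification of the action with the partition function is our starting point.

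\head{The cutoff}
By the doubling trick the bulk fermions form a chiral field $\psi^i(w)$, where $w=\tau+i\sigma$ and $\sigma\in\mathbb R$. Its propagator is $\delta^{ij}/\Delta(w-w')$, with
\begin{equation}
\Delta(w)=2\sin\frac w2 .
\end{equation}
Let $f_1\ge0$ be smooth, even, supported in $[-1,1]$ and of unit integral, and put $f(\sigma)=f_1(\sigma/\delta)/\delta$. We smear the boundary fields in the $\sigma$ direction only:
\begin{equation}
X^i(\tau)=\int d\sigma f(\sigma)X^i(\tau,|\sigma|)=x^i+\xi^i(\tau),\qquad
\chi^i(\tau)=\sqrt2\int d\sigma f(\sigma)\psi^i(\tau+i\sigma).
\end{equation}
With $m=1,2,\dots$ and $r=\frac12,\frac32,\dots$, the propagators become
\begin{gather}
\langle\xi^i(\tau)\xi^j(0)\rangle=\frac{\delta^{ij}}\pi\sum_m\frac{g(m)}m\cos m\tau,\qquad
\langle\chi^i(\tau)\chi^j(0)\rangle_{\rm NS}=2\delta^{ij}\sum_rg(r)\sin r\tau,\nonumber\\
g(t)=\int d\sigma\, d\sigma'f(\sigma)f(\sigma')\,e^{-t|\sigma-\sigma'|}.
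\label{prop}
\end{gather}
The function $g$ decreases from $g(0)=1$ and falls off as $1/t$. This cutoff respects gauge invariance. As we will see, it also respects reflection positivity and worldsheet supersymmetry. The fields $T$ and $A$ are bare fields, and they may depend on $\delta$ in whatever way renormalization requires.

\head{Convergence}
The loop $X(\tau)$ now has the regularity of a Brownian path. Parallel transport along it is understood in the Stratonovich sense. It is unitary, and it is the limit of the transport along the loop truncated to finitely many modes \cite{FV}.

Keep $A$ and $T^2$ in the exponent and expand in the two vertices that contain $\chi$. At order $n$, H\"older's inequality for traces bounds the matrix factor by
\begin{equation}
C^n\int_0^{2\pi}\frac{d\tau}{2\pi}\,\Tr e^{-T(X(\tau))^2},
\end{equation}
which is integrable over $x$ by (\ref{adm}). The fermions give a Pfaffian of size at most $2n$ with bounded entries. By Hadamard's inequality it is at most $C^n(2n)^{n/2}$. Time ordering supplies a factor $1/n!$, so the series converges absolutely. Thus $Z$ is an actual number for fields of any strength.

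\head{The Chern-Simons couplings}
The RR coupling \cite{KL,TTU} is $T_{D9}\int C\wedge\ch$, where
\begin{equation}
\ch=e^{-i\pi/4}\,\Tr\exp\big(F-T^2+e^{i\pi/4}DT\big)\Big|_{\rm odd}
\label{ch}
\end{equation}
is the odd Chern character of Quillen \cite{Quillen}, a real closed form. In this formula the $dx^i$ commute with matrices. For $N=1$ it reads $\ch=e^{-T^2}dT\wedge e^F$.

Let $\gamma^i$ be the $16\times16$ Hermitian gamma matrices of $SO(9)$. For a form $\omega$, let $\gamma(\omega)$ be the matrix obtained by replacing $dx^{i_1}\wedge\dots\wedge dx^{i_p}$ with $\gamma^{i_1\dots i_p}$. We collect all the RR-charges in
\begin{equation}
\cC=T_{D9}\int_Yd^9x\,\gamma(\ch),\qquad
\MB=\|\cC\|=\max_{|\epsilon_\pm|=1}\re\,\epsilon_-^\dagger\,\cC\,\epsilon_+ .
\label{charge}
\end{equation}
The matrix $\cC$ is the central term in the anticommutator of the left-moving and right-moving supercharges. Its largest singular value is the usual type IIA BPS mass of these charges \cite{OP}.

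\section{The warm-ups}
\label{warmup}

\head{Flat branes}
Take $k=2j+1$ and $T=q\sum_{a=1}^k\hat\gamma_ax^a$, where $\hat\gamma_a$ are $2^j\times2^j$ gamma matrices. Let $F$ be a constant $U(1)$ field along the other $p=9-k$ directions, which we take to be compact. The operators $\chi^a\hat\gamma_a$ with different $a$ commute with each other and with $\chi^i\chi^jF_{ij}$. Hence $Z$ factorizes into Gaussian integrals \cite{KMM}. If $b$ runs over the skew eigenvalues of $F$, we obtain from (\ref{prop})
\begin{align}
Z&=2^j\,\Vol_p\left[\frac{\sqrt\pi}q\,\cF_\delta\Big(\frac{q^2}\pi\Big)\right]^k
\prod_b\frac{\prod_r\big(1+b^2g(r)^2\big)}{\prod_m\big(1+b^2g(m)^2\big)},\nonumber\\
\cF_\delta(z)&=\frac{\prod_r\big(1+zg(r)/r\big)}{\prod_m\big(1+zg(m)/m\big)} .
\end{align}
To remove the cutoff, pair $r=m-\frac12$ with $m$. The logarithm of each magnetic factor becomes a Riemann sum, with limit $\frac12\log(1+b^2)$. The alternating series for $\log\cF_\delta$ converges uniformly in $\delta$, so
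\begin{equation}
\cF_\delta(z)\to\cF(z)=\frac{\sqrt\pi\,\Gamma(z+1)}{\Gamma(z+\frac12)} .
\end{equation}
This is the function used in \cite{KMM,HH}, so our cutoff reproduces their normalization. Since $\cF(z)\sim\sqrt{\pi z}$ at large $z$,
\begin{equation}
\lim_{q\to\infty}\lim_{\delta\to0}E=M\equiv T_{Dp}\Vol_p\sqrt{\det(1+F)} .
\label{flatE}
\end{equation}
For every $q>0$, eq.~(\ref{ch}) gives
\begin{equation}
\cC=M\,R,\qquad R=\pm\gamma^{1\dots k}\,\frac{\gamma(e^F)}{\sqrt{\det(1+F)}} .
\label{flatC}
\end{equation}
The matrix $R$ is unitary, because $\gamma(e^F)$ is a product of commuting factors $1+b\,\gamma^{ij}$. The supersymmetries preserved by the brane are the pairs with $\epsilon_-=R\epsilon_+$.

\head{The truncated action}
For one $D9$-brane, dropping $\partial^2T$ and $\partial F$ leaves the energy density \cite{Andreev,HH}
\begin{equation}
{\cal E}=T_{D9}\,e^{-T^2}\sqrt{\det(1+F)}\;
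\cF\Big(\frac1\pi\,\partial T\cdot(1+F)^{-1}\partial T\Big).
\end{equation}
Log-convexity of the gamma function gives $\cF(z)>\sqrt{\pi z}$. Let $F_\parallel$ be the restriction of $F$ to a level surface of $T$. By Cramer's rule and the unitarity just noted,
\begin{equation}
{\cal E}>T_{D9}\,e^{-T^2}|\partial T|\sqrt{\det(1+F_\parallel)}=T_{D9}\,\|\gamma(\ch)\| .
\label{local}
\end{equation}
This is the DBI calibration bound \cite{GGT,calib}, applied to each level surface.

The spike of \cite{HH} has a magnetic field $B_i$ ($i=6,7,8$), with $\partial_9T=q$ and $\partial_iT=-qB_i$. For a constant spinor obeying $\gamma^{6789}\epsilon=\epsilon$ one finds
\begin{equation}
\gamma(\ch)\,\epsilon=q\,e^{-T^2}(1+B_iB_i)\,\gamma^9\epsilon .
\end{equation}
The coefficient is the large $q$ energy density found in \cite{HH}, in units of $T_{D9}$. That energy density is therefore a component of the RR current. The argument so far depends on the closed form of the action, and we now turn to one that does not.

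\section{The Bogomol'nyi identity}
\label{square}

\subsection{Spin fields}

We need three standard properties of spin fields. Since their phases matter, we derive them from an explicit construction.

Add a tenth fermion, which does not couple to the boundary, and bosonize. The chiral vertex operators $\cV_\alpha$, $\alpha\in\mathbb R^5$, have the correlators
\begin{equation}
\langle\cV_{\alpha_1}(w_1)\cdots\cV_{\alpha_n}(w_n)\rangle=\prod_{j<k}\Delta(w_j-w_k)^{\alpha_j\cdot\alpha_k}
\label{vertex}
\end{equation}
if $\sum\alpha_j=0$, and zero otherwise. Here $2\pi>\re w_1>\dots>\re w_n>0$. Each $\Delta$ then has positive real part, and we take principal branches.

Introduce unitary Klein factors with $\kappa_a\kappa_b=-\kappa_b\kappa_a$ for $a\ne b$ and $\kappa_0\kappa_a=-i\kappa_a\kappa_0$, where $a,b=1,\dots,5$. For the unit vectors $e_a$ and the weights $s=(\pm\frac12,\dots,\pm\frac12)$ set
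\begin{equation}
\frac{\psi^{2a-1}\pm i\psi^{2a}}{\sqrt2}=\kappa_a^{\pm1}\,\cV_{\pm e_a},\qquad
S_s=\Big(\prod_{a:\,s_a<0}\kappa_a^{-1}\Big)\kappa_0\,\cV_s .
\end{equation}
We write $S(\epsilon,w)=\sum_s\epsilon_sS_s(w)$. The conjugate field $\bar S(\epsilon,w)$ is built from $\bar\epsilon_s$, $\cV_{-s}$ and the inverse Klein factors. In a neutral correlator with one $S$ and one $\bar S$, the Klein factors multiply to a number.

The chirality of $S_s$ is $(-1)^{n(s)}$, where $n(s)$ counts the negative entries of $s$. As $w\to v$,
\begin{equation}
\psi^i(w)S(\epsilon,v)\sim\big(2\Delta(w-v)\big)^{-1/2}S(\Gamma^i\epsilon,v),
\label{ope}
\end{equation}
where $\Gamma^i$ are the Hermitian gamma matrices of $SO(10)$. We choose orthonormal bases for the two chiralities in which $\Gamma^i=\gamma^i\otimes\sigma_1$ for $i\le9$.

\head{(1) Locality}
At equal times, (\ref{vertex}) gives
\begin{equation}
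\cV_\alpha(\sigma)\cV_\beta(\sigma')=e^{i\pi\,\alpha\cdot\beta\,{\rm sgn}(\sigma-\sigma')}\,\cV_\beta(\sigma')\cV_\alpha(\sigma).
\end{equation}
Including the Klein factors, we get
\begin{equation}
S_s(\sigma)\,\psi^i(\sigma')=(-1)^{n(s)}\,{\rm sgn}(\sigma-\sigma')\,\psi^i(\sigma')\,S_s(\sigma).
\label{locality}
\end{equation}
From now on we place spin fields of positive chirality at $\sigma>\delta$, and those of negative chirality at $\sigma<-\delta$. Then they and their conjugates commute with $\chi^i$ at equal times. These are the left-moving and right-moving spin fields of type IIA theory.

\head{(2) Wick's theorem}
For $\re u>\re w_1>\dots>\re w_k>\re v$,
\begin{equation}
\langle\bar S(\epsilon',u)\,\psi^{i_1}(w_1)\cdots\psi^{i_k}(w_k)\,S(\epsilon,v)\rangle
=\Delta(u-v)^{-5/4}\,\epsilon'^\dagger\,{\cal W}\,\epsilon .
\label{wick}
\end{equation}
Here ${\cal W}$ is the sum over partial pairings of the fermions, with the usual signs. A pair contributes $\delta^{ij}G(w,w')$. An unpaired fermion contributes $h(w)\Gamma^i$, and the product of gamma matrices is antisymmetrized. The two functions are
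\begin{gather}
G(w,w')=\frac1{2\Delta(w-w')}\left(\frac{\rho(w)}{\rho(w')}+\frac{\rho(w')}{\rho(w)}\right),\qquad
\rho(w)=\frac{\Delta(u-w)^{1/2}}{\Delta(w-v)^{1/2}},\nonumber\\
h(w)=\frac{\Delta(u-v)^{1/2}}{\sqrt2\,\Delta(u-w)^{1/2}\Delta(w-v)^{1/2}} .
\label{Gh}
\end{gather}

To check (\ref{wick}), divide both sides by $h(w_k)$. Each becomes a periodic meromorphic function of $w_k$, bounded at $\pm i\infty$, whose only poles are simple poles at the other $w_j$. By induction on $k$ the residues agree. By (\ref{ope}) and induction the values at $w_k=v$ also agree, since $G(w_j,w_k)/h(w_k)\to h(w_j)$ there. Liouville's theorem gives the result.

Because of (\ref{locality}), the correlators of the smeared fields $\chi$ in any other time ordering follow from (\ref{wick}) by analytic continuation in $u$ and $v$, keeping these outside the strip $|\sigma|\le\delta$.

\head{(3) Reflection positivity}
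Let $\Theta$ denote Hermitian conjugation combined with $\tau\to2\pi-\tau$. For matrix valued products of fields in the half $0\le\tau\le\pi$, define
\begin{equation}
(O,O')=\int_Yd^9x\,\big\langle\Tr\,(\Theta O)\,O'\big\rangle .
\label{inner}
\end{equation}
This form is positive semidefinite, for the following reasons.

For the fermions, let $O$ contain charges $\alpha_j$ at $w_j$, and let $O'$ contain charges $\beta_k$ at $w'_k$. The total charges must be equal. The factor of (\ref{vertex}) that connects the two halves is $\prod_{j,k}\Delta(\bar w_j+w'_k)^{-\alpha_j\cdot\beta_k}$. Put $c=\cos(\frac w2-\frac\pi4)$ and $\zeta=\tan(\frac w2-\frac\pi4)$, so that $|\zeta|<1$ for $0<\tau<\pi$. Then
\begin{equation}
\Delta(\bar w+w')=2\,\bar c\,c'\,(1-\bar\zeta\zeta').
\end{equation}
At fixed total charge, the powers of $c$, the Klein factors and the contractions within each half have the form $\overline{\lambda(O)}\lambda(O')$. What remains is
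\begin{equation}
\exp\sum_{n\ge1}\frac1n\,\overline{\Big(\sum_j\alpha_j\zeta_j^n\Big)}\cdot\Big(\sum_k\beta_k\zeta_k'^{\,n}\Big).
\end{equation}
This is the exponential of a positive kernel, and so it is positive.

For the bosons, fix $X(\tau,\sigma)$ on the two lines $\tau=0$ and $\tau=\pi$. We do this in the covering space of $Y$, up to a common lattice translation. By the Markov property of the free field, the two halves are then independent and have mirror image distributions. Hence $(O,O)$ is an average of fermionic squared norms. This step requires that the smearing does not mix different values of $\tau$.

\subsection{The Wilson loop between two spin fields}

Define $K$ by the time ordered correlator
\begin{equation}
\int_Yd^9x\,\big\langle\bar S(\epsilon',u)\,\Tr U(2\pi,0)\,S(\epsilon,v)\big\rangle=\Delta(u-v)^{-5/4}\,K .
\label{K}
\end{equation}
It is computed by the rules (\ref{Gh}). The smeared $G$ and $h$ are bounded, locally uniformly in $u$ and $v$, and at most nine fermions are unpaired. The estimates of section \ref{action} therefore still apply. In particular the series for $K$ converges locally uniformly, and $K$ is holomorphic wherever its terms are.

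\head{Both spin fields on the same side}
Take $\epsilon'=\epsilon$ of unit norm and positive chirality, with $\im u,\im v>\delta$. In terms of $a=e^{iu}$ and $b=e^{iv}$,
\begin{equation}
\rho(w)^2\propto\frac{1-ae^{-iw}}{1-be^{-iw}},\qquad
h(w)^2=\frac{-i(a-b)\,e^{-iw}}{2(1-ae^{-iw})(1-be^{-iw})} .
\end{equation}
Only even products of gamma matrices contribute, so the factors $h$ come in pairs. It follows that $K(a,b)$ is holomorphic for $|a|,|b|<e^{-\delta}$. At $a=b=0$ we have $h=0$ and $G=1/\Delta$, so $K(0,0)=Z$.

Now shift $u$, $v$ and all the vertices of $U$ by the same real amount $t$. A vertex carried past $\tau=2\pi$ is brought back by the cyclicity of the trace. Each of its fermions acquires one sign because $G$ and $h$ are antiperiodic. It acquires a second sign from passing an odd number of other fermions. Hence $K(e^{it}a,e^{it}b)=K(a,b)$. A holomorphic function with this invariance is constant, so
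\begin{equation}
K=Z .
\label{same}
\end{equation}
The same holds for negative chirality and $\im u,\im v<-\delta$, with $a=e^{-iu}$ and $b=e^{-iv}$.

\head{Spin fields on opposite sides}
Next take $\epsilon=\epsilon_+$ of positive chirality with $\im v>\delta$. Take $\epsilon'=e^{i\pi/4}\epsilon_-$ of negative chirality with $\im u<-\delta$. In terms of $a=e^{-iu}$ and $b=e^{iv}$,
\begin{equation}
\rho(w)^2\propto e^{-iw}\,\frac{1-ae^{iw}}{1-be^{-iw}},\qquad
h(w)=\frac{e^{i\pi/4}}{\sqrt2}\,\frac{(1-ab)^{1/2}}{(1-ae^{iw})^{1/2}(1-be^{-iw})^{1/2}} .
\end{equation}
Again $K$ is holomorphic for $|a|,|b|<e^{-\delta}$. This time $G$ and $h$ are periodic and the total number of fermions is odd, so neither sign arises. We get $K(e^{-it}a,e^{it}b)=K(a,b)$. Therefore
\begin{equation}
K=K_{\rm R}(ab),\qquad K_{\rm R}\ \text{holomorphic in the disk of radius } e^{-2\delta}.
\label{opposite}
\end{equation}
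At $a=b=0$ we have $G=\frac12\cot\frac{w-w'}2$, and an unpaired $\chi^i$ becomes $e^{i\pi/4}\Gamma^i$. These are the rules of the Ramond sector.

\subsection{The RR-charge}

We now show that
\begin{equation}
T_{D9}\,K_{\rm R}(0)=\epsilon_-^\dagger\,\cC\,\epsilon_+ .
\label{index}
\end{equation}
This is the localization argument of \cite{KL,TTU}. We repeat it to make sure that it holds exactly with our cutoff.

Represent the antisymmetrized gamma matrices by $dx^i$, and write
\begin{equation}
X=x+\sum_{n\ne0}\xi_ne^{in\tau},\qquad
\chi=e^{i\pi/4}dx+\sum_{n\ne0}\chi_ne^{in\tau},
\end{equation}
with Grassmann variables $\chi_n$. Smearing the cotangent gives the contraction $2\sum_mg(m)\sin m\tau$. This contraction and the bosonic one in (\ref{prop}) come from the Gaussian action
\begin{equation}
I_0=\sum_m\frac{2\pi m\,\xi_{-m}\cdot\xi_m+i\,\chi_{-m}\cdot\chi_m}{g(m)}
=Q\sum_m\frac{-i\,\chi_{-m}\cdot\xi_m}{g(m)} .
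\label{exact}
\end{equation}
Here $Q$ is the odd derivation with $QX=\chi$ and $Q\chi=-2\pi\dot X$.

Let a hat denote $\chi\to-\chi$. Using the Bianchi identity and $[D_i,D_j]T=-i[F_{ij},T]$, one finds
\begin{equation}
Q\big(iA_i\dot X^i-V\big)=-\big(\dot X^iD_iT+\hat VT-TV\big),
\end{equation}
up to a gauge transformation which drops out of the trace. Consequently
\begin{equation}
Q\Tr U=-\int_0^{2\pi}\!d\tau\,\partial_\tau\Tr\big[\hat U(2\pi,\tau)\,T\,U(\tau,0)\big]
=-\Tr\big[T(U-\hat U)\big].
\end{equation}
The right hand side is odd in $\chi$. So the odd part of $\Tr U$, which is the part that enters $K_{\rm R}(0)$, is annihilated by $Q$.

Keep only the modes with $|n|\le\Lambda$. This preserves $Q$ and makes the integral finite dimensional. Replace $I_0$ by $I_0/t$. The normalization does not change, because the bosonic and fermionic determinants cancel. By (\ref{exact}), the $t$-derivative of $\langle\Tr U\rangle_{\rm odd}$ is an exact form on $Y$. Its components integrate to zero, with no contribution from infinity because of (\ref{adm}).

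As $t\to0$ only the constant loops remain, and they give
\begin{equation}
\Tr e^{-2\pi V}\big|_{\chi=e^{i\pi/4}dx,\ {\rm odd}}=e^{i\pi/4}\,\ch .
\end{equation}
The result does not depend on $\Lambda$. The estimates of section \ref{action} are uniform in $\Lambda$, so we may let $\Lambda\to\infty$. The phase cancels against the one in $\epsilon'$, and (\ref{index}) follows.

\subsection{Completing the square}

Fix $\ell>\delta$ and unit spinors $\epsilon_\pm$. For $0<\theta<\pi$ consider the half Wilson lines
\begin{align}
\Psi_+(\theta)&=U(\pi,\theta)\,S(\epsilon_+,\theta+i\ell)\,U(\theta,0),\nonumber\\
\Psi_-(\theta)&=U(\pi,\theta)\,S(e^{i\pi/4}\epsilon_-,\theta-i\ell)\,U(\theta,0).
\end{align}
Since $V$ is Hermitian and parallel transport is unitary, $\Theta U(\pi,0)=U(2\pi,\pi)$. The inner products (\ref{inner}) of these vectors are therefore correlators of the form (\ref{K}), with $\re u=2\pi-\theta$ and $\re v=\theta$. From (\ref{same}) and (\ref{opposite}),
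\begin{equation}
\|\Psi_\pm\|^2=\frac Z{(2\sin\theta)^{5/4}},\qquad
(\Psi_-,\Psi_+)=\frac{K_{\rm R}(e^{2i\theta-2\ell})}{\big(2\sin(\theta+i\ell)\big)^{5/4}} .
\end{equation}
With $y=e^{2i\theta}$ this gives
\begin{equation}
\frac12(2\sin\theta)^{5/4}\|\Psi_+-\Psi_-\|^2
=Z-e^{-5\ell/4}\re\left[\Big(\frac{1-y}{1-e^{-2\ell}y}\Big)^{5/4}K_{\rm R}(e^{-2\ell}y)\right].
\end{equation}
The expression in square brackets is holomorphic for $|y|<1$ and continuous up to the unit circle. As $\theta$ runs from $0$ to $\pi$, $y$ goes once around that circle. The average of the bracket is thus its value at $y=0$, which is $K_{\rm R}(0)$. Using (\ref{index}) we arrive at
\begin{equation}
\boxed{\;E=e^{-5\ell/4}\re\,\epsilon_-^\dagger\,\cC\,\epsilon_+
+\frac{T_{D9}}{2\pi}\int_0^\pi d\theta\,(2\sin\theta)^{5/4}\,\big\|\Psi_+(\theta)-\Psi_-(\theta)\big\|^2 .\;}
\label{bogo}
\end{equation}
This is the Bogomol'nyi identity for the full action. The last term is nonnegative. Maximizing over $\epsilon_\pm$ and letting $\ell\to\delta$ proves (\ref{main}) for all fields satisfying the assumptions of section \ref{action}.

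The square vanishes when $\Psi_+=\Psi_-$, that is, when the boundary reflects the spin field with polarization $\epsilon_+$ into the one with polarization $\epsilon_-$. This is the familiar worldsheet condition for an unbroken spacetime supersymmetry.

\section{Branes ending on branes}
\label{beb}

\head{The ground state energy}
Consider finitely many flat branes of the kind described in section \ref{warmup}, wrapped on subtori of $Y$. Their dimensions, angles and fluxes may differ. Suppose that they share a supersymmetry, so that $R_\alpha\epsilon_+=\epsilon_-$ for every brane $\alpha$. By (\ref{flatC}) the total charge is $\cC=\sum_\alpha M_\alpha R_\alpha$, and
\begin{equation}
\MB=\sum_\alpha M_\alpha .
\end{equation}

Let $E_0(\delta)$ be the infimum of $E$ over all fields with this charge. We bound it from above by the direct sum of the linear tachyons of section \ref{warmup}. If a transverse direction is compact, we also sum over the images of the brane. The worldsheet loops are contractible, so this simply unfolds the $x$-integral and leaves $Z$ and $\cC$ unchanged.

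The energy is additive under direct sums. Hence (\ref{flatE}) gives $\limsup_{\delta\to0}E_0(\delta)\le\sum_\alpha M_\alpha$. Together with (\ref{main}), we find
\begin{equation}
\lim_{\delta\to0}E_0(\delta)=\MB .
\label{ground}
\end{equation}
In particular the coefficient of the bound in the continuum limit cannot be improved.

\head{$D6$-branes suspended between $D8$-branes}
To put the configurations of \cite{HH} in a finite volume, take a rectangular torus. Let there be $N_8$ $D8$-branes transverse to $x^9$, and $N_6$ $D6$-branes along the $(1,2,3,4,5,9)$ directions. Then
\begin{equation}
\cC=M_8\gamma^9-M_6\gamma^{678},\qquad M_p=N_pT_{Dp}\Vol_p .
\end{equation}
The common supersymmetry has $\gamma^{6789}\epsilon_+=\epsilon_+$ and $\epsilon_-=\gamma^9\epsilon_+$, as for the spike of section \ref{warmup}. So the ground state energy is
\begin{equation}
N_8T_{D8}\Vol_8+N_6T_{D6}\Vol_6 .
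\end{equation}
This sector includes the configurations in which each $D6$-brane has broken into segments suspended between neighboring $D8$-branes. The sum of tensions obtained in \cite{HH} from the truncated action and an ordering ansatz is thus the ground state energy of the complete action. It cannot be lowered by higher derivative terms, by commutator terms, or by adding further $D9$-branes.

\head{$D4$-branes inside $D8$-branes}
Take $Y=T^8\times\mathbb R$ and $T=qx^9\,1_{N\times N}$, with an arbitrary $U(N)$ gauge field on $T^8$. The kink factorizes, and
\begin{equation}
E=T_{D8}\,q^{-1}\cF_\delta(q^2/\pi)\,Z_8[A].
\end{equation}
Here $Z_8$ is the nonabelian Born-Infeld functional with all its derivative corrections, as defined by the disk partition function. Optimizing (\ref{main}) over $q$ gives
\begin{equation}
Z_8[A]\ \ge\ c_\delta\,\Big\|\int_{T^8}d^8x\,\gamma\big(\Tr e^F\big)\Big\| ,
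\end{equation}
where $c_\delta$ is independent of $A$ and $N$, and tends to one as $\delta\to0$. For an $SU(N)$ field of instanton number $k$ on a four-torus factor, the energy in the continuum limit is therefore at least
\begin{equation}
NT_{D8}\Vol_8+|k|\,T_{D4}\Vol_4 .
\end{equation}
This is the instanton bound to all orders in $\alpha'$.

\section{Turning on electric fields}
\label{electric}

Fundamental string charge is conjugate to a constant $U(1)$ electric field $e_i$, with $|e|<1$. Such a field changes the kernel of each boundary mode from $\eta_{\mu\nu}$ to $\eta_{\mu\nu}+F_{\mu\nu}$, for bosons and fermions alike. The static interaction (\ref{wilson}) does not contain $X^0$ or $\psi^0$, so these can be integrated out exactly. The spatial fields are left with the kernel
\begin{equation}
\tilde g_{ij}=\delta_{ij}-e_ie_j ,
\end{equation}
and the Born-Infeld prefactor is $\sqrt{1-e^2}=\sqrt{\det\tilde g}$. We apply the cutoff after this step. The Lagrangian is then $-E_{\tilde g}$, where $E_{\tilde g}$ is the functional (\ref{energy}) in the flat metric $\tilde g$.

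Let $\Pi$ be the total electric displacement, so that $|\Pi|$ is the energy of the strings by themselves. We define the energy at fixed $\Pi$ by the Legendre transform in its variational form,
\begin{equation}
H=\sup_{|e|<1}\big(\Pi\cdot e+E_{\tilde g}\big).
\end{equation}
If the relation between $\Pi$ and $e$ has several branches, this definition selects one, and we make no claim about the others. Admitting nonuniform electric fields in the supremum can only increase $H$.

Since $\tilde g$ is even in $e$, we may restrict to $\Pi\cdot e\ge0$. Applying (\ref{main}) for each $e$ gives
\begin{equation}
H\ \ge\ e^{-5\delta/4}\sup_{|e|<1}\big(\Pi\cdot e+\MB(\tilde g)\big).
\label{elec}
\end{equation}
We give two examples, in the limit $\delta\to0$.

\head{$(F,D6)$ bound states and $D8$-branes}
Take $\Pi$ and $e$ along $x^9$. Then $\MB(\tilde g)=M_8+M_6\sqrt{1-e^2}$, and
\begin{equation}
H\ge M_8+\sqrt{M_6^2+\Pi^2}.
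\end{equation}
The right hand side is the energy formula found for the dyonic spike in \cite{HH}.

\head{Strings and $D8$-branes}
Let $\Pi$ have components $\Pi_\parallel$ along the $D8$-branes and $\Pi_\perp$ transverse to them. Now $\MB(\tilde g)=M_8(1-e_\parallel^2)^{1/2}$, and
\begin{equation}
H\ge\sqrt{\Pi_\parallel^2+\big(M_8+|\Pi_\perp|\big)^2}.
\end{equation}
This is the mass formula for a network of junctions. For $\Pi_\perp=0$ it reduces to the $(F,D8)$ energy of \cite{HH}, and for $M_8=0$ to the energy of strings in the closed string vacuum.

\section{Summary and discussions}
\label{discussion}

We have written the complete static BSFT energy of any number of unstable $D9$-branes in the Bogomol'nyi form (\ref{bogo}). It implies the BPS bound off shell, for every combination of RR-charges. For charges carried by mutually supersymmetric flat branes, the bound is the exact ground state energy (\ref{ground}). The ordering problem does not arise, because the argument uses the Wilson line as a whole.

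The result also bears on the question raised in \cite{FK}. Changing the length of the boundary from $2\pi$ to $\beta$ is equivalent to $T\to\sqrt{\beta/2\pi}\,T$ and $\delta\to2\pi\delta/\beta$. This leaves the charges fixed, so
\begin{equation}
T_{D9}\,Z(\beta)\ge e^{-5\pi\delta/2\beta}\,\MB .
\end{equation}
For the interactions (\ref{wilson}) with nonzero RR-charge, $\log Z$ is therefore bounded below as $\beta\to\infty$. We did not have to assume that the flow reaches a fixed point.

Several things have not been shown. We have determined ground state energies, but we have not proved that the particular curved profiles of \cite{HH} remain solutions of the full action. Their shapes may be corrected. A spike in infinite space has infinite energy and lies outside (\ref{adm}), so for the full action we treated its charge sector on a torus. With string charges we have proved only the lower bound (\ref{elec}). We have not proved that a continuum limit exists for a general profile, although the bound holds whenever it does.

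Finally, the analysis is at tree level, in flat space, and without massive open string couplings. Time dependent fields would bring in $X^0$, for which reflection positivity fails, so they require a different argument.

\end{document}
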